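\documentclass[12pt]{amsart}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lf}{\operatorname{Left}}
\newcommand{\Rt}{\operatorname{Right}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{The Order Types of Admissible Orders on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, which ordinals are order types of admissible orders (monomial orders, or total termination orders) on the words over $n$ letters. The answer was known for two letters, by work of Martin and Scott. We give an explicit formula for the least number of letters that realizes a given ordinal, and show that it also classifies the order types of finitely generated well-ordered monoids.
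\end{abstract}

\maketitle

\section{Introduction}

An admissible order is a well-order on words that is invariant under concatenation on either side. Such orders are used to prove termination of string rewriting and to define noncommutative Gr\"obner bases, and their most basic invariant is the order type. \citet{ms93,ms97} proved that over two letters the order type is $\omega$, $\omega^2$ or $\omega^\omega$. To our knowledge, the list has not been determined for any larger alphabet, nor was it known to be finite.

\subsection*{Contribution}
We determine the list for every finite alphabet. We define an integer $N(\alpha)$, read directly from the Cantor normal form of $\alpha$, and show that the order types over $n$ letters are exactly the ordinals $\omega^\alpha$ with $N(\alpha)\le n$. Over one to five letters there are $1$, $3$, $7$, $17$ and $38$ order types.

Our approach replaces the order by a simpler relation, which records the places in a word where inserting a letter matters most. Two axioms characterize the relations that arise in this way. To obtain necessary conditions, we transport comparisons by concatenation and chain them by transitivity. To obtain sufficient conditions, we build the relation directly and then extend it to an order.

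\subsection*{Related literature}
The closest work is \citet{ms97}. Besides the case of two letters, they settle the commutative case, where the order types are $\omega,\dots,\omega^n$; the commutative orders themselves are described by \citet{robbiano}. For words over $n$ letters, \citet{djp} give the upper bound $\omega^{\omega^{n-1}}$, which is attained by the recursive path order of \citet{dershowitz}. We use their bounds for unions and products of ordinals, which go back to \citet{carruth}, and the theorem of \citet{higman}.

Other authors study the orders rather than their types. \citet{scott} shows that every admissible order refines a weight function, \citet{martin} constructs families of continuum many orders, and \citet{pp} and \citet{kobayashi} study further numerical invariants. Our dominance relation is a positional version of the classical Archimedean comparison in ordered semigroups \citep[see][]{fuchs}, and our computation of order types along a tree is a form of Cantor--Bendixson analysis.

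\subsection*{Organization of the paper}
Section 2 contains the definitions and Section 3 the classification. Section 4 draws some consequences, and Section 5 concludes. The proofs are in the Appendix.

\section{Preliminaries}

Let $A$ be an alphabet of $n\ge1$ letters, $A^*$ the set of words, and $\eps$ the empty word. A \emph{subword} of a word is obtained by deleting letters, and a \emph{factor} is a subword made of consecutive letters.

\subsection{Admissible orders}

\begin{defn}
A total order $<$ on $A^*$ is {\bf admissible} if $\eps$ is its least element and $u<v$ implies $yuy'<yvy'$ for all words $y,y'$.
\end{defn}

An admissible order extends the subword order. In every infinite sequence of words, some word is a subword of a later one \citep{higman}, so an admissible order is a well-order. Every nonempty final segment contains a copy $wA^*$ of the whole order. Hence the order type is $\omega^\alpha$ for some $\alpha\geq 1$, and $\alpha\le\omega^{n-1}$ by \citet{djp}.

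\subsection{Slots and dominance}
A word of length $l$ has $l+1$ \emph{gaps}, counting its two ends. A \emph{slot} of $w$ is a gap together with a letter; it is an \emph{$a$-slot} if the letter is $a$. For a slot $p$, let $w[p^K]$ be the result of inserting $K$ copies of its letter in its gap.

\begin{defn}
The {\bf dominance relation} of an admissible order is given, for slots $p,q$ of a word $w$, by
$$p\preceq q \quad\text{if}\quad w[p]\le w[q^K]\text{ for some }K\ge1.$$
\end{defn}

We write $\prec$ and $\sim$ for the strict and symmetric parts. We say that $q$ \emph{dominates} $p$ if $p\prec q$, and \emph{weakly dominates} $p$ if $p\preceq q$. An occurrence of a letter $a$ in $w$ is identified with the $a$-slot immediately before it, so the letters of $w$ can be compared with slots and with each other.

\head{Example:} Order the words over $\{a,b\}$ by the number of $b$'s, then by the number of $a$'s, and then lexicographically. All $a$-slots of a word are equivalent. The order type is $\omega^2$.

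\head{Example:} Order the words $a^{i_0}ba^{i_1}\cdots ba^{i_l}$ by $l$, and then lexicographically by $(i_0,\dots,i_l)$. An $a$-slot to the left of a $b$ dominates the $a$-slots to the right of that $b$. The order type is $\omega^\omega$.

\section{Results}\label{sec:results}

We first characterize dominance relations, and then order types.

\subsection{Dominance systems}

\begin{defn}
A {\bf dominance system} assigns to every word a complete and transitive relation $\preceq$ on its slots, such that
\begin{itemize}
\item[(D1)] the comparison of two slots depends only on the letter of the left one, the letter of the right one, and the factor between them;
\item[(D2)] deleting an occurrence $o$ does not change the comparison of $p$ and $q$, provided that $o\preceq p$ or $o\preceq q$.
\end{itemize}
\end{defn}

The first axiom expresses invariance. The second says that a letter can only affect comparisons that take place strictly below it.

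\begin{prop}\label{prop:system}
A family of relations is the dominance relation of an admissible order if and only if it is a dominance system.
\end{prop}

\subsection{Order types}
Every ordinal with $1\le\alpha<\omega^\omega$ can be written uniquely as
\begin{equation}\label{eq:cnf}
\alpha=\omega^{k_1}+\dots+\omega^{k_m}+z,\qquad k_1\ge\dots\ge k_m\ge1,\quad 0\le m,z<\omega.
\end{equation}

\begin{defn}
The {\bf letter number} $N(\alpha)$ equals $z$ if $m=0$. If $m\geq 1$, let $d$ be the largest odd index with $k_d\ge2$, or $d=1$ if there is none. Let
\begin{itemize}
\item[--] $S=1+k_1+k_3+\dots+k_d$ and $j=m-d$,
\item[--] $\eta=1$ if $3\le d<m$ and $k_{d+1}=k_d$, and $\eta=0$ otherwise,
\item[--] $\zeta=1$ if $z=0$, and $\zeta=0$ otherwise.
\end{itemize}
Then
$$N(\alpha)=S+z+\left\lfloor\frac{2j+1+\eta+\zeta}{3}\right\rfloor .$$
\end{defn}

The formula has the following informal explanation. A term $\omega^k$ is produced by a pattern of $k+1$ letters, each of which creates unboundedly many inequivalent copies of what the smaller ones produce. If the $k$ lower letters could dominate the top letter both from its left and from its right, the pattern could be repeated and would produce $\omega^{k+1}$. So each term makes $k$ letters unavailable to later terms on one of the two sides. This is why $S$ counts every second exponent. In addition, one letter can be the top letter of two consecutive terms if two larger letters are present. This lets three terms equal to $\omega$ share two letters, and accounts for the fraction.

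\begin{prop}\label{prop:main}
An ordinal is the order type of an admissible order over $n$ letters if and only if it equals $\omega^\alpha$, where $1\le\alpha<\omega^\omega$ and $N(\alpha)\le n$.
\end{prop}

\head{Example:} We have $N(\omega\cdot m)=2+\lfloor 2m/3\rfloor$. For $k\ge2$, the number $N(\omega^k\cdot m)$ is $1+k(m+1)/2$ if $m$ is odd and $2+km/2$ if $m$ is even.

\section{Applications}\label{sec:applications}

\subsection{Small alphabets}
Evaluating $N$ gives the first two new cases.

\begin{cor}\label{cor:small}
The order types over three letters are
$$\omega,\quad\omega^2,\quad\omega^3,\quad\omega^\omega,\quad\omega^{\omega+1},\quad\omega^{\omega\cdot2},\quad\omega^{\omega^2}.$$
A fourth letter adds exactly the ten ordinals $\omega^\alpha$ with $\alpha$ among
\begin{gather*}
4,\quad\omega+2,\quad\omega\cdot2+1,\quad\omega\cdot3,\quad\omega\cdot3+1,\\
\omega\cdot4,\quad\omega^2+1,\quad\omega^2+\omega,\quad\omega^2\cdot2,\quad\omega^3.
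\end{gather*}
\end{cor}

\subsection{Large alphabets}
There are continuum many admissible orders over two or more letters, but the number of their types grows slowly.

\begin{cor}\label{cor:count}
The number $T(n)$ of order types over $n$ letters is finite, and $\log T(n)=\Theta(\sqrt n)$.
\end{cor}

\subsection{Well-ordered monoids}
A \emph{well-ordered monoid} is a monoid with a well-order in which $u<v$ implies $yuy'<yvy'$. Allowing relations between the generators creates no further order types.

\begin{cor}\label{cor:monoid}
The order types of nontrivial well-ordered monoids generated by at most $n$ elements are the ordinals listed in Proposition \ref{prop:main}.
\end{cor}

\section{Concluding remarks}

The order type of an admissible order depends only on its dominance relation, and this reduction leads to a complete list for every alphabet. We do not classify the orders of each type. Two related questions also remain: which types occur for orders that extend to an invariant order on the free group, and which occur for total termination orders on terms with function symbols of higher arity.

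\appendix

\section{Proofs for Section \ref{sec:results}}

We begin with notation for a dominance system. By (D2), the $a$-slots on the two sides of an occurrence of $a$ are equivalent. Hence every statement below has a mirror image, with left and right exchanged, which we use freely.

The letters of a word fall into \emph{levels}, the classes of $\sim$. The \emph{parent} of a nonempty word is obtained by deleting its lowest level. This makes $A^*$ a tree with root $\eps$. By (D2), the ancestors of a word are the subwords formed by its highest levels, and they inherit its comparisons. Let $D(s)$ consist of $s$ and its descendants. The new letters of a child of $s$ occupy equivalent slots of $s$, whose equivalence class we call the \emph{height} of the child.

\subsection{Proof of Proposition \ref{prop:system}}
\begin{proof}
{\bf ($\Rightarrow$)} Since the order is total, common prefixes and suffixes can be cancelled. This gives (D1). If $ay\le yb^K$, then $a^Jy\le yb^{JK}$ for all $J$, and symmetrically. So $w[p]\le w[q^K]$ implies $w[p^J]\le w[q^{JK}]$, which gives transitivity. Completeness is clear.

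For (D2), we may assume that $o$ lies between an $a$-slot $p$ on the left and a $b$-slot $q$ on the right, and by symmetry that $o\preceq q$. Write the factor between them as $ucv$, where $c$ is the occurrence $o$. Then $uv\le ucv\le uvb^K$ for some $K$. Therefore
\begin{align*}
auv\le uvb^J&\ \Rightarrow\ aucv\le auvb^K\le ucvb^{J+K},\\
aucv\le ucvb^J&\ \Rightarrow\ auv\le uvb^{J+K},\\
uvb\le a^Juv&\ \Rightarrow\ ucvb\le uvb^{K+1}\le a^{J(K+1)}ucv,\\
ucvb\le a^Jucv&\ \Rightarrow\ uvb^{K+1}\le ucvb^{K+1}\le a^{J(K+1)}uvb^K .
\end{align*}
Cancelling $b^K$ in the last line, we see that both $p\preceq q$ and $q\preceq p$ are unaffected by the deletion.

\head{($\Leftarrow$)} Order the children of each word by height, then by length, and then lexicographically. Put $u<v$ if $u$ is a proper ancestor of $v$, or if the branch to $u$ precedes the branch to $v$ at their last common ancestor. This is a total order with least element $\eps$.

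Let $u<v$ and $a\in A$. We show that $au<av$; the proof of $ua<va$ is symmetric. Let $s$ be the last common ancestor. Let $s''$ be its child toward $v$, of height $e''$. If $u\ne s$, let $s'$ be its child toward $u$, of height $e'\preceq e''$; if $u=s$, regard $e'$ as lower than every slot. Let $e$ be the $a$-slot at the left end of $s$. By (D2) there are three cases.
\begin{itemize}
\item[--] If $e\succ e''$, then $as$ is a common ancestor of $au$ and $av$. The branches are $as'$ (if $u\neq s$) and $as''$, and they compare as before.
\item[--] If $e\sim e''$, the branch from $s$ to $av$ is $as''$. The branch to $au$ has the same height. It is $as'$ if $e'\sim e''$, and the shorter word $as$ otherwise.
\item[--] If $e\prec e''$, the branch from $s$ to $av$ is $s''$. The branch to $au$ is $s'$ if $e'\sim e''$, and has smaller height otherwise.
\end{itemize}
In each case $au<av$, so the order is admissible.

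Finally, let $p\preceq q$ be slots of $w$ in the given system. The letters of $w$ that dominate $q$ form a common ancestor of $w[p^J]$ and $w[q^K]$. Counting the letters at the height of $q$ shows that $w[p^J]<w[q]$ for all $J$ if $p\prec q$, and that $w[p]<w[q^2]$ if $p\sim q$. So the order has the given dominance relation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}: common tools}
Fix an admissible order. The \emph{degree} $\deg X$ of a nonempty set of words is the largest $\delta$ such that $X$ has order type at least $\omega^\delta$. The \emph{rank} $\rk X$ is the largest $k$ with $\deg X\ge\omega^k$, and is $-1$ if $X$ is finite.

A linear extension of the disjoint union, or of the componentwise product, of two ordinals has type at most their natural sum, or natural product, respectively \citep{carruth,djp}. Hence, for nonempty sets,
\begin{gather*}
\deg(uXv)=\deg X,\qquad \deg(X\cup Y)=\max(\deg X,\deg Y),\\
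\rk(XY)=\max(\rk X,\rk Y).
\end{gather*}
Let $X^{(\beta)}$ be the set of words $s$ such that $X\cap D(s)$ is nonempty and has degree at least $\beta$. Lemma \ref{lem:tree} shows that degrees depend only on the dominance relation, and that
\begin{equation}\label{eq:derived}
\deg(X\cap D(s))=\beta+\deg(X^{(\beta)}\cap D(s))\qquad\text{for }s\in X^{(\beta)}.
\end{equation}

Comparing slots in a single gap sorts the letters into \emph{classes}, which we number $1,2,\dots$ in increasing order. There are at most $n$ classes. A $c$-slot is a slot whose letter has class $c$, and $M_c$ is the set of words over the classes $1,\dots,c$. By (D2), the $c$-slots on the two sides of a letter of class at most $c$ are equivalent. So in a word of $M_c$, every $c$-slot weakly dominates every letter.

Let $R_c$ be the set of words all of whose letters dominate the $c$-slot at the left end. Define $L_c$ in the same way with the right end. Then $U_c=L_cR_c$ is the set of words having a $c$-slot that all their letters dominate. These sets decrease as $c$ increases, and $U_c\cap M_c=\{\eps\}$.

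\begin{lemma}\label{lem:cut}
Let $B\subseteq A$, let $X\subseteq B^*$ be nonempty, and let $c$ be a class.
\begin{itemize}
\item[(i)] Suppose that every nonempty subset of $X$ whose words have boundedly many letters of class at least $c$ has degree less than $\beta$. Then $\deg X\le\beta+\deg(U_c\cap B^*)$.
\item[(ii)] If $X$ uses no class below $b$, where $b\le c$, then $\deg X\le\omega^{c-b}+\deg(U_c\cap B^*)$. In particular, the words over the classes $b,\dots,c$ have degree at most $\omega^{c-b}$.
\end{itemize}
\end{lemma}
\begin{proof}
If $s\notin U_c$, the descendants of $s$ have no additional letters of class at least $c$. Hence $X^{(\beta)}\subseteq U_c\cap B^*$, and (i) follows from \eqref{eq:derived}. For (ii), use induction on $c-b$. The subsets in (i) are finite if $c=b$. Otherwise they lie in finite unions of finite products of single letters and copies of the set of words over the classes $b,\dots,c-1$. In both cases their degree is less than $\omega^{c-b}$.
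\end{proof}

A set $Y$ is \emph{R-capped at $c$} if its words have boundedly many letters that dominate the $c$-slot at the right end. For instance, $M_c$ is R-capped at $c$. So is $D(s)$, if the $c$-slot at the right end of $s$ weakly dominates some letter of $s$.

\begin{lemma}\label{lem:pump}
Let $Y$ be nonempty and R-capped at $c$.
\begin{itemize}
\item[(i)] If $\emptyset\ne Z\subseteq R_c$, then $\deg(YZ)\ge\deg Y+\deg Z$.
\item[(ii)] If $Y\subseteq R_c$ is infinite, then $\rk(Y^*\cap R_c)>\rk Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Passing to a subset of the same degree, assume that the letters dominating the right $c$-slot spell the same word $t$ in all words of $Y$. For $v\in Y$ and $w\in Z$, the letters of $vw$ that dominate the $c$-slot at the junction spell $tw$. Thus $Yw\subseteq D(tw)$, and so $tZ\subseteq(YZ)^{(\deg Y)}$. Now apply \eqref{eq:derived}.

(ii) Discard the finitely many words of $Y$ all of whose letters dominate the right $c$-slot. In each remaining word, the right $c$-slot weakly dominates a letter, and so dominates the left $c$-slot. Hence $YR_c\subseteq R_c$. For every $K\geq1$ we get $Y^K\subseteq R_c$, and $\deg Y^K\ge(\deg Y)\cdot K$ by (i).
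\end{proof}

A class $c$ \emph{R-reaches} a class $x$ if, in some word $u$, the $c$-slot at the right end weakly dominates the $x$-slot at the left end. By (D2) we may delete the letters of $u$ that do not dominate this $x$-slot, and then $uR_c\subseteq R_x$. Reaching is preserved when $c$ increases or $x$ decreases. If $c$ does not R-reach $x$, the words of $R_x$ contain no letter of class at most $c$.

\subsection{Proof of Proposition \ref{prop:main}: necessity}
Let $\alpha=\deg A^*$ be as in \eqref{eq:cnf}, and put $k_i=0$ for $m<i\le m+z$. For $0\le i\le m+z$ define
$$\beta_i=\omega^{k_1}+\dots+\omega^{k_i},\qquad E_i=\{s:\deg D(s)\ge\beta_i\}.$$
By \eqref{eq:derived},
\begin{equation}\label{eq:band}
\rk(E_{i-1}\cap D(s))\ge k_i\qquad\text{for }i\geq1\text{ and }s\in E_i.
\end{equation}
Let $x_0=0$. For $i\ge1$, let $x_i$ be the largest class with $E_i\subseteq U_{x_i}$. It exists because every word of $E_i$ has children. The sequence $x_i$ is nondecreasing. By maximality, we can fix $s_i\in E_i$ whose descendants add only letters of class at most $x_i$.

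\begin{lemma}\label{lem:open}
\begin{itemize}
\item[(i)] If $1\le i\le m$, then $R_{x_i}$ and $L_{x_i}$ have rank at most $k_i$.
\item[(ii)] If $\max(m,1)\le i\le m+z$, then $x_{i-1}<x_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x=x_i$. Call $s$ \emph{R-open} if $D(s)u$ is R-capped at $x$ for some word $u$. In that case Lemma \ref{lem:pump} gives
\begin{equation}\label{eq:open}
\alpha\ge\deg D(s)+\deg R_x .
\end{equation}
Cut $s_i=s's''$ at a highest $x$-slot. This slot weakly dominates all letters added by descendants. Compare the $x$-slots at the two ends of the word $s''s'$. If the right one weakly dominates the left one, then $D(s_i)s'$ is R-capped at $x$, and $s_i$ is R-open. If the left one weakly dominates the right one, then $s''D(s_i)$ is L-capped at $x$, and $s_i$ is L-open.

(i) Suppose that $\rk L_x>k_i$. Since $\beta_{i-1}+\omega^{k_i+1}>\alpha$, no word of $E_{i-1}$ is L-open. In particular, $W=E_{i-1}\cap D(s_i)$ is contained in $R_x$, and $s_i$ is R-open. Choose $u$ so that $Wu$ is R-capped at $x$. By (D2) we may assume that $u\in L_x$. In all but finitely many words $wu$ with $w\in W$, the right $x$-slot weakly dominates a letter of $w$, and so dominates the left $x$-slot. These words lie in $R_x$. By \eqref{eq:band} and Lemma \ref{lem:pump}, $\rk R_x>k_i$. This contradicts \eqref{eq:open} for $s_i$. The bound for $R_x$ is symmetric.

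(ii) Here $\alpha<\beta_i+\omega$. Suppose that in some word $u$ the right $x$-slot dominates the left one. We may take $u\in R_x$. Lemma \ref{lem:pump}, applied to $ua^*$ with $a$ of class $x$, gives $\rk R_x\ge1$, so $s_i$ is not R-open. By this observation and its mirror image, the end $x$-slots of $s''s'$ are equivalent. Hence $s_i$ is open on both sides, and by the same observation all $x$-slots of every word are equivalent. So words of $U_x$ have no letters of class at most $x$, and $U_x\cap D(s_i)=\{s_i\}$. Since $E_{i-1}\cap D(s_i)$ is infinite, $x_{i-1}<x$.
\end{proof}

Let $2\le i\le m$ and $s\in E_i$. Every word of $E_{i-1}\cap D(s)$ factors as $uv$ with $u\in L_{x_{i-1}}$ and $v\in R_{x_{i-1}}$. Let $\Lf_i(s)$ and $\Rt_i(s)$ be the sets of all $u$ and all $v$ that arise. By \eqref{eq:band}, one of them has rank at least $k_i$.

\begin{lemma}\label{lem:side}
Suppose that $\rk R_x\le k_i$, that $x_{i-1}$ R-reaches $x$, and that $D(s)$ is R-capped at $x$. Then $\rk\Rt_i(s)<k_i\le\rk\Lf_i(s)$.
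\end{lemma}
\begin{proof}
For some word $u$, the set $u\Rt_i(s)$ lies in $R_x$. It is R-capped at $x$, so Lemma \ref{lem:pump}(ii) applies.
\end{proof}

For $1\le i\le m$, let $b_i$ be the largest class such that the words over the classes $b_i,\dots,x_i$ have rank at least $k_i$. We use the following test, which also shows, with $c=0$ and the set $D(s_i)$, that $b_i$ exists.
\begin{itemize}
\item[($*$)] If a set of rank at least $k_i$ has no letters of class at most $c$, and its words have boundedly many letters of class above $x_i$, then $b_i>c$.
\end{itemize}
The test follows from the rules for unions and products. Put $\xi_i=b_i+k_i$.

\begin{lemma}\label{lem:ineq}
The following hold whenever all indices lie in $\{1,\dots,m\}$.
\begin{itemize}
\item[(i)] $\xi_i\le x_i$, and $\xi_i-1$ fails to R-reach $x_i$ or fails to L-reach $x_i$.
\item[(ii)] $\xi_{i+2}\ge\xi_i+k_{i+2}$.
\item[(iii)] $\xi_{i+3}\ge\xi_i+k_{i+3}+1$.
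\item[(iv)] If $x_{i-1}=x_i$, then $n\ge x_i+2$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf Part (i).} Lemma \ref{lem:cut}(ii) gives $k_i\le x_i-b_i$. With $c=\xi_i-1$, it also gives
$$\omega^{k_i}\le\omega^{k_i-1}+\deg(U_c\cap M_{x_i}).$$
So, up to symmetry, $Y=R_c\cap M_{x_i}$ has rank at least $k_i$. If $c$ R-reached $x_i$, some set $uY$ would lie in $R_{x_i}$ and be R-capped at $x_i$. Lemma \ref{lem:pump} would then contradict Lemma \ref{lem:open}(i).

\head{Part (ii).} Let $c=\xi_i-1$, and assume by symmetry that $c$ does not L-reach $x_i$. We show that $b_{i+2}>c$. If no word of $E_{i+1}\cap D(s_{i+2})$ has a letter of class at most $c$, this follows from ($*$). Otherwise, let $s$ be such a word and $o$ such a letter.

Every $x_{i+1}$-slot to the right of $o$ dominates $o$, so $D(s)$ is R-capped at $x_{i+1}$. Since $s\in U_{x_{i+1}}$, the letter $o$ dominates some $x_{i+1}$-slot, which must be on its left. Hence $x_i$ R-reaches $x_{i+1}$. Lemma \ref{lem:side} gives $\rk\Lf_{i+1}(s)\ge k_{i+1}\ge k_{i+2}$. This set lies in $L_{x_i}$, so it has no letters of class at most $c$. Its words are factors of words of $D(s_{i+2})$, so ($*$) applies.

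\head{Part (iii).} Let $c=\xi_i\le x_i$ and $x=x_{i+2}$. By (ii), $c\le\xi_{i+2}-1$, so we may assume that $c$ does not L-reach $x$. We show that $b_{i+3}>c$. As before, we may assume that some $s\in E_{i+2}\cap D(s_{i+3})$ has a letter of class at most $c$. Then $D(s)$ is R-capped at $x$, and $c$, $x_i$ and $x_{i+1}$ all R-reach $x$. By Lemma \ref{lem:side},
$$\rk\Rt_{i+2}(s)<k_{i+2}\le\rk\Lf_{i+2}(s).$$
By the first inequality and \eqref{eq:band}, some $s'\in E_{i+1}\cap D(s)$ lies outside $R_{x_{i+1}}$. So $D(s')$ is L-capped at $x_{i+1}$.

The set $D(s')$ is also R-capped at $x$, and $\rk R_x\le k_{i+1}$. Thus Lemma \ref{lem:side} gives $\rk\Lf_{i+1}(s')\ge k_{i+1}$. The mirror image of that lemma now shows that $x_i$ does not L-reach $x_{i+1}$. Hence $\Lf_{i+2}(s)\subseteq L_{x_{i+1}}$ has no letters of class at most $c$, and ($*$) applies to it.

\head{Part (iv).} Let $x=x_i$, and suppose that at most one letter of $A$ has class above $x$. Only that letter can separate inequivalent $x$-slots in adjacent gaps. So, up to symmetry, the $x$-slots of every word weakly increase from left to right. Then $D(s_i)$ is R-capped at $x$, and $\Lf_i(s_i)$ is finite. Since $x$ R-reaches itself, this contradicts Lemma \ref{lem:side}.
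\end{proof}

\begin{proof}[Proof of necessity]
Lemma \ref{lem:open}(ii) gives $n\ge x_m+z$, which settles the case $m=0$. Let $m\ge1$. We claim that
\begin{equation}\label{eq:growth}
x_{d+l}\ge S+\left\lfloor(2l+\eta)/3\right\rfloor\qquad\text{for }0\le l\le j.
\end{equation}
Since $\xi_1\ge1+k_1$, Lemma \ref{lem:ineq}(ii) gives $\xi_d\ge S$. Raising the index by two raises $\xi$ by at least one, and raising it by three raises $\xi$ by at least two. Together with $x_{d+1}\ge x_d$, this proves \eqref{eq:growth} with $0$ in place of $\eta$. If $\eta=1$, the bound is stronger only for $l\equiv1\pmod3$, where it follows from $\xi_{d+1}\ge\xi_{d-2}+k_d+1\ge S+1$.

If $j=0$, we obtain $n\ge S+z=N(\alpha)$. If $j\ge1$, then
$$n\ge x_{m-1}+1+z\ge S+z+\lfloor(2j+1+\eta)/3\rfloor .$$
The right side is $N(\alpha)$ if $z\ge1$ or $j=1$. Finally, let $z=0$ and $j\ge2$. Then $n\ge x_{m-2}+2$: use Lemma \ref{lem:ineq}(iv) if $x_{m-2}=x_{m-1}$, and $x_{m-1}<x_m$ otherwise. By \eqref{eq:growth}, $n\ge S+\lfloor(2j+2+\eta)/3\rfloor=N(\alpha)$.
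\end{proof}

\subsection{Proof of Proposition \ref{prop:main}: sufficiency}
By Proposition \ref{prop:system} and Lemma \ref{lem:pullback}, it suffices to construct a dominance system of degree $\alpha$ on exactly $N(\alpha)$ letters. The letters are the integers $1,2,\dots$, and letter $c$ has class $c$. We proceed in four steps.

\head{(1) Two operations on systems.}

To \emph{adjoin} a new letter $t$, make all $t$-slots equivalent, let them dominate all other slots, and compare the other slots after deleting the occurrences of $t$. This clearly gives a system.

For the second operation, suppose that the letters are divided into \emph{low} and \emph{high} ones, so that every high slot dominates every low slot. A \emph{rule} assigns to each word $w$ a set $\Lambda(w)$ of low slots, such that
\begin{itemize}
\item[(R1)] whether $p\in\Lambda(w)$ depends only on the letter of $p$ and the prefix before $p$;
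\item[(R2)] if $p\in\Lambda(w)$ and $q\succeq p$ is low, then $q\in\Lambda(w)$;
\item[(R3)] deleting a low occurrence $o$ does not change whether $p\in\Lambda(w)$, provided that $o\preceq p$ or $o\notin\Lambda(w)$.
\end{itemize}
Let $t$ be a high letter. An occurrence of $t$ \emph{raises} the slots in $\Lambda(v)$, where $v$ is the suffix following it. The \emph{R-lift by $t$} makes a slot raised by an occurrence of $t$ dominate all low slots to the left of that occurrence. It leaves all other comparisons unchanged. An \emph{L-lift} is the mirror image.

\begin{lemma}\label{lem:lift}
A lift of a dominance system is a dominance system.
\end{lemma}
\begin{proof}
Axiom (D1) follows from (R1). For a low slot $p$, let $\ell(p)$ be the position of the last occurrence that raises it, or $0$ if there is none. We claim that the new relation compares low slots first by $\ell$ and then by the old relation. This is clear when the right slot is raised from between the two. Otherwise all occurrences raising either slot precede both, and by (R2) a larger value of $\ell$ implies old dominance. So the new relation is complete and transitive.

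In (D2), the cases involving a high letter follow from the old system. So let $q$, $o$ and $p$ be low, with $q$ and $p$ at the left and right ends of the word. Then $\ell(q)=0$. Suppose first that $o$ is weakly dominated in the new system by an end slot with $\ell=0$. Then $o$ is not raised, and it is weakly dominated by that slot in the old system. So deleting $o$ changes neither the old comparison nor whether $p$ is raised. In the remaining case $\ell(p)>0$, and either $\ell(o)<\ell(p)$, or $\ell(o)=\ell(p)$ and $o\preceq p$ in the old system. By (R3), $p$ is still raised after the deletion.
\end{proof}

We use two kinds of rules repeatedly. First, for a letter $c$, the low slots that weakly dominate the $c$-slot at the left end form a rule, by (D1) and (D2). We call it the \emph{threshold rule for $c$}; in an L-lift it refers to the right end. The same holds with strict dominance.

Second, call a slot \emph{$a$-clear} if it dominates every $(a-1)$-slot of the word. Every slot is $1$-clear, and an $a$-clear slot has letter at least $a$. If $a-1$ does not R-reach $a$ (a condition we regard as true for $a=1$), then the $a$-clear low slots form a rule. Indeed, a slot with letter at least $a$ then dominates all $(a-1)$-slots on its right, which gives (R1). Condition (R2) is immediate. For (R3), deleting $o\preceq p$ preserves all comparisons with $p$, and deleting an occurrence that is not $a$-clear preserves all comparisons with a highest $(a-1)$-slot.

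Below, letters are adjoined in increasing order, and in a lift by $t$ the low letters are less than $t$. Lifts by letters larger than $x$ do not alter the system on $M_x$. A slot with letter less than $x$ is dominated by all $x$-slots unless it is raised by a letter larger than $x$.

\head{(2) The leading terms.}

Let $r\le m$ be $d$ or $d+1$. Put $n_0=1$ and $n_1=k_1+1$. For $2\le i\le r$, put $n_i=n_{i-1}+1$ if $i$ is even, and $n_i=n_{i-2}+k_i$ if $i$ is odd. This sequence is strictly increasing, and $n_d=S$. Put $a_i=n_i-k_i$ for $1\le i\le r$. Since the $k_i$ are nonincreasing, for $i<r$ we have
\begin{equation}\label{eq:blocks}
a_i\le n_{i-1}\le a_{i+1}\le n_i,\qquad\text{and}\qquad a_i<a_{i+1}\ \text{ or }\ a_{i+1}=1.
\end{equation}
In step (4) we choose $a_{r+1}$ so that \eqref{eq:blocks} also holds for $i=r$.

We start from the single letter $1$, with all slots equivalent. \emph{Block $i$} consists of the letters $t$ with $n_{i-1}<t\le n_i$. The blocks use R-lifts and L-lifts alternately, and block $r$ uses L-lifts. We describe a block that uses R-lifts. Write $a=a_i$ and $c=a_{i+1}$. For each $t$ in the block, in increasing order, adjoin $t$ and then lift by $t$ as follows.
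\begin{itemize}
\item[(a)] If $t\le c$, the low letters are those below $t$, and we raise the $a$-clear slots.
\item[(b)] If $t=c+1$, we lift twice. In the first lift, the low letters are those below $c$, and we raise the $a$-clear slots. In the second, the low letters are those below $t$. The set $\Lambda(w)$ contains all $c$-slots. If the first letter of $w$ that is at least $c$ equals $t$, it also contains the low slots that dominate the $(c-1)$-slot at the left end. (If $c=1$, we just raise all $1$-slots.)
\item[(c)] If $t>c+1$, the low letters are those below $t$, and we use the threshold rule for $c$.
\end{itemize}
The second assignment in (b) is a rule. The $c$-slots are the highest low slots. A slot with letter below $c$ can dominate the left $(c-1)$-slot only if a letter at least $c$ precedes it, which gives (R1). Deleting letters below $c$ does not affect the condition on the first letter, so (R2) and (R3) follow as for threshold rules.

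\emph{Block $i$ raises only slots with letter at least $a$.} This is trivial if $a=1$. Otherwise $a\ge n_{i-2}$, so every earlier lift in which $a$ is low is an L-lift. An L-lift changes comparisons only in favor of the left slot. Hence $a-1$ does not R-reach $a$ at the start of the block. As long as this holds, the $a$-clear slots form a rule, and (a)--(c) raise only letters at least $a$; in (b) we use that $c-1\ge a$. So the property persists through the block.

\emph{Block $i$ produces rank $k_i$.} Assume that at the start of the block we have a set $C\subseteq M_{n_{i-1}}$, of rank at least $n_{i-1}-a$, in whose words all letters are $a$-clear. For $i=1$, take $C=M_1$. We show by induction on $t$ that
\begin{equation}\label{eq:rank}
\rk(R_{t-1}\cap M_t)\ge t-a\qquad\text{for every }t\text{ in the block}.
\end{equation}
After the first letter of the block, replace $C$ by $R_{t-2}\cap M_{t-1}$. Its letters are $a$-clear because $a-1$ does not R-reach $a$. In cases (a) and (c), $tC\subseteq R_{t-1}$. In case (b), $ttC\subseteq R_{t-1}$: in the first lift the second $t$ raises the letters below $c$, so in the second lift the first $t$ raises all low letters. These sets are R-capped at $t-1$, and Lemma \ref{lem:pump}(ii) gives \eqref{eq:rank}. Taking $t=n_i$ and using Lemma \ref{lem:pump}(i), we obtain
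\begin{equation}\label{eq:lower}
\deg M_{n_i}\ge\deg M_{n_{i-1}}+\omega^{k_i}.
\end{equation}

\emph{Block $i$ supplies the set needed by block $i+1$.} Let $W$ be the monoid of words over $c,\dots,n_i$ in which every letter $c+1$ is immediately followed by $c$. Before the second lift in (b), every $c$-slot dominates every $(c-1)$-slot. In a word of $W$ that lift raises only $c$-slots, and the lifts in (c) raise only slots that weakly dominate a $c$-slot. So all letters of words in $W$ are $c$-clear. If $c=n_i$, then $W=c^*$ has rank $0$. Otherwise, for $t=c+1$, the set $tcc^*\subseteq W\cap R_c$ is infinite and R-capped at $c$. The argument for \eqref{eq:rank} then runs inside $W$. In both cases $\rk W\ge n_i-c$.

\head{(3) Three terms from two letters.}

Consider a system on $1,\dots,x$. Let $1\le k<x$ and $a=x-k$. Call the system \emph{$k$-ready} if
\begin{itemize}
\item[(H1)] a slot with letter in $\{a,\dots,x-1\}$ dominates every slot with letter below $x$ that lies to its right, beyond an occurrence of $x$;
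\item[(H2)] $a-1$ does not R-reach $a$;
\item[(H3)] some monoid $W$ of rank at least $k$ contains the word $ax$, and all letters of its words are $a$-clear.
\end{itemize}
If $a_{r+1}<n_r$, the system of step (2) is $k$-ready with $x=n_r$ and $a=a_{r+1}$. Indeed, $a$ has been low only in L-lifts. This gives (H2), and shows that a slot with letter at least $a$ weakly dominates the $a$-slots on its right. So the last lift by $x$ raises all slots with letter in $\{a,\dots,x-1\}$, which gives (H1). For (H3), take the monoid supplied by block $r$.

Given a $k$-ready system, adjoin $f=x+1$ and $g=x+2$. Call the letters below $x$ \emph{small}, and write ``clear'' for ``$a$-clear.'' The occurrences of $x$ cut a word $w$ into \emph{cells}, numbered from $0$. Write the subword of letters at least $x$ as $x^iw'$, where $w'$ does not begin with $x$. Cell $l$ is
\begin{itemize}
\item[--] \emph{open} if $l\le i$, or if $i<l\le2i$ and $w'$ begins with $fx^{l-i}$;
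\item[--] \emph{blocking} if $l<i$ and it contains at least two clear small letters.
\end{itemize}
Let $\Lambda(w)$ consist of all $x$-slots, together with the clear small slots that lie in an open cell preceded by no blocking cell.

This is a rule with low letters $1,\dots,x$. Condition (R1) follows from (H2). For (R2), a small slot that weakly dominates a clear small slot $p$ is clear, and by (H1) it lies in the cell of $p$ or an earlier one. The conditions on cells pass to earlier cells. For (R3), we may assume that $p$ and $o$ are small and that $o$ precedes $p$. If $o$ is not clear, deleting it changes no clearness and no condition on cells. If $o$ is clear but outside $\Lambda(w)$, its cell is not open or follows a blocking cell, so $p\notin\Lambda(w)$ before and after the deletion. If $o$ is clear and $o\preceq p$, then $o$ lies in the cell of $p$ by (H1), and deleting it affects neither the earlier cells nor the clearness of $p$.

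Now perform the following lifts in order:
\begin{itemize}
\item[(G1)] the R-lift by $g$, with low letters $1,\dots,x$ and the rule $\Lambda$;
\item[(G2)] the L-lift by $f$, with low letters $1,\dots,x$ and the threshold rule for $x$;
\item[(G3)] optionally, the L-lift by $g$, with low letters $1,\dots,f$ and the threshold rule for $f$.
\end{itemize}
Call an $x$-slot \emph{guarded} if the first letter from $\{f,g\}$ to its right exists and is $f$. The lift (G2) raises exactly the guarded slots, and afterwards a guarded slot dominates every small slot. Let $\gamma=\omega$ if (G3) is performed, and $\gamma=1$ otherwise. With (G3), the new system is $1$-ready, with $W=\{f,g\}^*$.

\begin{lemma}\label{lem:triple}
The new system satisfies
$$\deg M_{x+2}\ge\deg M_x+\omega^k+\omega+\gamma.$$
If later operations raise only letters at least $x+1$, and raise nothing when $\gamma=1$, then the final system satisfies
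$$\deg U_x\le\omega^k+\omega+\gamma+\deg U_{x+2}.$$
\end{lemma}
\begin{proof}
{\bf Lower bound.} Let $W_i$ consist of the words of $W$ with at most $i$ letters $x$. By Lemma \ref{lem:cut}(i), $\sup_i\deg W_i\ge\omega^k$. So
$$Y_1=\bigcup_{i\ge1}g(ax)^ifW_i$$
has degree at least $\omega^k$. In these words the initial $g$ raises every low letter: the small letters are clear by (H3), all cells are open, and none is blocking. The $x$-slot at the left end is not guarded. Hence $Y_1\subseteq R_x$, and $Y_2=M_xY_1$ has degree at least $\deg M_x+\omega^k$.

By (G2), $fY_2$ is L-capped at $x$ and $(x^*f)^*\subseteq L_x$. The latter set has degree at least $\omega$ by Lemma \ref{lem:pump}(ii). So $Y_3=(x^*f)^*fY_2$ has degree at least $\deg Y_2+\omega$. Finally, $Y_3$ is L-capped at $f$. The set $L_f$ contains $g^*$, and with (G3) it contains $(f^*g)^*$, so $\deg L_f\ge\gamma$. Apply Lemma \ref{lem:pump}(i) once more.

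\head{Upper bound.} Later operations preserve the comparisons among letters at most $x$, and all larger letters dominate these letters. Let $Y\subseteq U_x$ be a nonempty set of words with at most $K$ letters larger than $x$. In a word of $Y$, every small letter is raised by some $g$ in (G1), and so is at least $a$.

Let $s$ be a word containing a small letter. The words of $D(s)$ have boundedly many guarded letters $x$, since these dominate every small letter. Fix an occurrence of $g$ in a word of $Y\cap D(s)$, and number the cells from that occurrence. Consider the cells in which it raises two or more small letters. At most one of them has $l<i$, since such a cell is blocking. The others have $i\le l\le2i$, and $l>i$ is possible only if the first $i$ letters $x$ are guarded. So their number is bounded. It follows that only boundedly many cells of the word contain more than $K$ small letters.

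Thus each word of $Y\cap D(s)$ is a product of boundedly many factors of three kinds: single letters, words over $a,\dots,x-1$, and words of $M_x$ with at most $K$ small letters in each cell. By Lemma \ref{lem:cut}, the second kind has degree at most $\omega^{k-1}$ and the third has degree at most $1$. Hence $s\notin Y^{(\omega^k)}$.

The words of $Y^{(\omega^k)}$ therefore consist of letters $x$ and at most $K$ larger letters, so this set has rank at most $0$. By \eqref{eq:derived}, $\deg Y<\omega^k+\omega$. Lemma \ref{lem:cut}(i) gives $\deg U_x\le\omega^k+\omega+\deg U_{x+1}$. The words of $U_{x+1}$ use only letters at least $x+1$, and only letters at least $x+2$ if $\gamma=1$. So $\deg U_{x+1}\le\gamma+\deg U_{x+2}$ by Lemma \ref{lem:cut}(ii).
\end{proof}

We also need two steps that use one letter each. Given a system on $1,\dots,x$, adjoin $t=x+1$. Then either do nothing, and put $\gamma=1$, or perform the L-lift by $t$ with the threshold rule for $x$, and put $\gamma=\omega$. Exactly as for the letter $g$ above,
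\begin{equation}\label{eq:single}
\deg M_{x+1}\ge\deg M_x+\gamma,\qquad\deg U_x\le\gamma+\deg U_{x+1}.
\end{equation}
The second inequality holds in the final system if later operations raise only letters at least $x$, and raise nothing when $\gamma=1$.

\head{(4) Assembling the system.}

\begin{proof}[Proof of sufficiency]
If $m=0$, start from one letter, which has degree $1$, and use $z-1$ one-letter steps with $\gamma=1$.

Let $m\ge1$. Put $r=d+\eta$, so that $n_r=S+\eta$, and write $m-r=3h+e$ with $e\in\{0,1,2\}$. All exponents after $k_{r+1}$ equal $1$. Realize the first $r$ terms by step (2), and the next $3h$ terms by $h$ applications of step (3) with (G3). If $e=2$ and $z\ge1$, apply step (3) once more without (G3). This realizes the two remaining infinite terms and one unit of $z$. Realize each term still left by a one-letter step. The number of letters is
$$n_r+z+\left\lfloor\frac{2(m-r)+1+\zeta}{3}\right\rfloor=N(\alpha).$$

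It remains to choose $a_{r+1}$. If step (3) is used, take $a_{r+1}=n_r-k_{r+1}$. Then \eqref{eq:blocks} holds for $i=r$. This is immediate if $r=1$. It follows from $k_{d+1}<k_d$ if $r=d\ge3$, and from $k_r\ge2>k_{r+1}$ if $r=d+1$. If step (3) is not used, first replace $r$ by $d+1$ in case $r=d<m$. This realizes the term $\omega^{k_{d+1}}$ with one letter, so the count is unchanged, and any infinite term left equals $\omega$. Then take $a_{r+1}=n_r$.

By \eqref{eq:lower}, Lemma \ref{lem:triple} and \eqref{eq:single}, the final system has degree at least $\alpha$. For the reverse inequality, note that from block $i$ onward only letters at least $a_i$ are raised. So the words of $U_{n_{i-1}}$ use only letters at least $a_i$, and Lemma \ref{lem:cut}(ii) gives
$$\deg A^*\le\omega^{k_1}+\deg U_{n_1},\qquad \deg U_{n_{i-1}}\le\omega^{k_i}+\deg U_{n_i}\quad(2\le i\le r).$$
Continue with the upper bounds in Lemma \ref{lem:triple} and \eqref{eq:single}. Since $U_{N(\alpha)}=\{\eps\}$, we obtain $\deg A^*\le\alpha$.
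\end{proof}

\section{Proofs for Section \ref{sec:applications}}

Corollary \ref{cor:small} is a direct evaluation of $N$. Corollary \ref{cor:monoid} follows from Proposition \ref{prop:main} and Lemma \ref{lem:pullback}.

\subsection{Proof of Corollary \ref{cor:count}}
\begin{proof}
Let $|\alpha|=k_1+\dots+k_m+z$. We claim that $|\alpha|/2\le N(\alpha)\le|\alpha|+1$. This is clear if $m=0$. Otherwise,
$$S-1+j\le k_1+\dots+k_m\le2(S-1)+j,$$
and the last term in the definition of $N(\alpha)$ lies between $j/2$ and $j$. This proves the claim. If $P$ denotes the partition function, it follows that $P(n-1)\le T(n)\le(2n+1)^2P(2n)$ for $n\ge2$. Finally, $\log P(n)=\Theta(\sqrt n)$ by \citet{hr}.
\end{proof}

\section{Auxiliary Results}

The first lemma computes degrees along the tree of an admissible order. The second passes from well-ordered monoids to words.

\begin{lemma}\label{lem:tree}
Suppose that $X\cap D(s)$ is nonempty. Its degree is the least $\delta$ such that the nonempty sets $X\cap D(t)$, for children $t$ of $s$, all have degree at most $\delta$, and only finitely many have degree $\delta$. Consequently, degrees depend only on the dominance relation, and \eqref{eq:derived} holds.
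\end{lemma}
\begin{proof}
We start with a bound. If $w$ arises from $v$ by inserting letters that are all weakly dominated by a slot $e$, then $w\le v[e^K]$ for some $K$. To see this, replace the inserted letters, one at a time, by copies of the letter of $e$ in the gap of $e$. The definition of dominance lets us do so without decreasing the word, and (D2) preserves the comparisons with $e$.

Let $t$ be a child of $s$ and $e$ one of its new letters. If $w\ne t$ lies in $D(t)$, and $q$ is a highest letter of $w$ outside $t$, then $w\le t[q^K]<t[e]$ for some $K$. Thus
$$t\le w<t[e]\qquad\text{for all }w\in D(t).$$
Here $t[e]$ is a child of $s$ of the same height as $t$. In particular, $D(t)$ has smaller order type than $D(s)$, so we may use induction along the tree.

Next, only finitely many children of that height lie below $t$. Indeed, $t\le s[e^K]$ for some $K$. For large $J$, each of the finitely many slots $q\sim e$ of $s$ satisfies $s[q^J]>s[e^K]$. Every sufficiently long child of that height contains one of these words $s[q^J]$ as a subword.

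Let $Y$ be the union of the sets $X\cap D(t)$ over the children of one height. By the above, each proper initial segment of $Y$ is covered by finitely many of these sets, and each of these sets lies entirely below all but finitely many of the others. So if they all have degree less than $\delta$, then $Y$ has order type at most $\omega^\delta$. If infinitely many have degree at least $\delta$, then $\deg Y>\delta$. Since there are finitely many heights, the first assertion follows from the rule for unions.

This recursion determines degrees from the tree. We prove \eqref{eq:derived} by induction. If no child of $s$ lies in $X^{(\beta)}$, both sides equal $\beta$. Otherwise the children outside $X^{(\beta)}$ do not affect the recursion, and the recursion commutes with adding $\beta$ on the left.
\end{proof}

\begin{lemma}\label{lem:pullback}
The order type of a nontrivial well-ordered monoid $M$ generated by at most $n$ elements is the order type of an admissible order over $n$ letters.
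\end{lemma}
\begin{proof}
The identity is the least element of $M$, since the powers of a smaller element would decrease forever. Take a surjective homomorphism $\varphi:A^*\to M$ that sends no letter to the identity. A proper subword of $w$ has a strictly smaller image than $w$, so the fibers of $\varphi$ are finite by Higman's theorem. Order words by their image, then by length, and then lexicographically. This order is admissible. It arises from $M$ by replacing each point by a finite nonempty set. Since $M$ has no largest element, the order type is unchanged.
\end{proof}

\end{document}
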